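\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,array,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Mloc}{\mathcal{M}_K^{\mathrm{loc}}}
\newcommand{\TM}{\mathrm{TM}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\lmed}{\ell_{\mathrm{med}}}

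\begin{document}

\begin{center}
{\LARGE Minimax robust sub-Gaussian mean estimation under arbitrary constraints, at every corruption level}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We characterize the minimax squared $\ell_2$ risk for estimating a mean in an arbitrary set $K\subseteq\RR^n$ from $N$ observations, any $k<N/2$ of which may be replaced by an adversary. Put $\epsilon=k/N$ and $m=N-2k$. Up to absolute constant factors and an absolute rescaling of the noise level $\sigma$, the risk is
\[
\eta^{*2}\vee\sup_{\nu,\nu'\in K}\|\nu-\nu'\|^2e^{-m(\|\nu-\nu'\|/\sigma-\rho)_+^2},\qquad
\eta^*=\sup\Big\{\eta\ge0:\frac{m\eta^2}{\sigma^2}\le\log\Mloc(\eta,c)\Big\},
\]
where $\log\Mloc$ is the local entropy. Here $\rho^2=\epsilon^2\log\frac{e}{1-2\epsilon}$ for Gaussian or symmetric sub-Gaussian noise, and $\rho^2=\epsilon^2\log\frac{e}{\epsilon(1-2\epsilon)}$ for general sub-Gaussian noise. Earlier characterizations required a star-shaped $K$ and, unless the noise was Gaussian, a small $\epsilon$. The rescaling disappears for star-shaped sets, and we prove that it cannot be removed in general. With Gaussian noise our estimator uses neither $\sigma$ nor $k$. In the other two cases it needs either one of them, and no optimal estimator can do without both. We also treat finite-variance noise near the breakdown point, under an entropy condition at a single scale.
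\end{abstract}

\tableofcontents

\section{Introduction}

How much does a constraint on the mean help when part of the data has been tampered with? \citet{PN24} answered this question for sub-Gaussian noise in terms of the local entropy of the constraint set. Their theorems have three kinds of hypotheses. The set must be star-shaped. The fraction of outliers must stay away from $1/2$, and must be small unless the noise is Gaussian. Finally, in most settings the noise level, the fraction of outliers, or both must be known. We remove the first two hypotheses and determine how much of the third is needed. Our concern is statistical optimality, and we do not consider computation.

Let $K\subseteq\RR^n$ be any nonempty set. The clean data are $\tilde X_i=\mu+\xi_i$, $1\le i\le N$, where $\mu\in K$ and the $\xi_i$ are i.i.d.\ with a law $P$ from a class $\Xi$. A possibly randomized adversary $\mathcal C$, who knows $\mu$, $P$, the clean data and the estimator, replaces at most $k<N/2$ of the observations. We see the result $X=(X_1,\dots,X_N)$. Throughout,
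\[
\epsilon=k/N,\qquad m=N-2k,\qquad
\fM_\Xi=\inf_{\hat\mu}\sup_{\mu\in K}\sup_{P\in\Xi}\sup_{\mathcal C}\EE\|\hat\mu(X)-\mu\|^2,
\]
where the infimum is over all possibly randomized estimators.

We consider three nested classes. The class $\sG$ consists of $\mathcal N(0,\sigma^2I_n)$. The class $\sS$ contains all sign-symmetric sub-Gaussian laws with parameter $\sigma$, and $\sU$ contains all centered sub-Gaussian laws with parameter $\sigma$. Table~\ref{tab} attaches a number $\rho=\rho_\Xi$ to each class, with $\rho=0$ when $\epsilon=0$. Fix $c\ge18$, and for $s>0$ put
\begin{align}
\eta^*(s)&=\sup\{\eta\ge0: m\eta^2/s^2\le\log\Mloc(\eta,c)\},\label{eq:eta}\\
\Gamma(s)&=\sup_{\nu,\nu'\in K}\|\nu-\nu'\|^2\exp\big(-m(\|\nu-\nu'\|/s-\rho)_+^2\big),\label{eq:Gamma}\\
\Psi(s)&=\eta^*(s)^2\vee\Gamma(s).\notag
\end{align}
The first term measures the difficulty of choosing among many nearby means, and the second that of separating the worst pair. Our main result (Theorems~\ref{thm:G}, \ref{thm:S} and \ref{thm:U}) is that for each of the three classes, every $K$, every $N$ and every $k<N/2$,
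\begin{equation}\label{eq:main}
\frac{1}{32c^2}\,\Psi(\sigma/2)\ \le\ \fM_\Xi\ \le\ 2000\,\Psi(10^4\sigma).
\end{equation}
The constants are not optimized. If $K$ is star-shaped with diameter $d\le\infty$, both sides have order $(\eta^*(\sigma)^2\vee\sigma^2\rho^2)\wedge d^2$.

\begin{table}[t]
\caption{Comparison with earlier work. The last column applies to every set $K$ and every $\epsilon<1/2$.}\label{tab}
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|>{\raggedright\arraybackslash}p{5.2cm}|>{\raggedright\arraybackslash}p{3cm}|}
\hline
Noise & $\rho^2$ & Earlier results (star-shaped $K$) & Our estimator needs\\\hline
Gaussian, $\sG$ & $\epsilon^2\log\frac{e}{1-2\epsilon}$ & All $\epsilon<1/2$, with $\sigma$ and $k$ available \citep{PeN26} & neither $\sigma$ nor $k$\\\hline
Symmetric, $\sS$ & $\epsilon^2\log\frac{e}{1-2\epsilon}$ & Small $\epsilon$; $\sigma$ known, and also $k$ if $K$ is unbounded \citep{PN24} & either $\sigma$ or $k$\\\hline
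General, $\sU$ & $\epsilon^2\log\frac{e}{\epsilon(1-2\epsilon)}$ & $\epsilon<1/32$; $\sigma$ and $k$ known \citep{PN24} & either $\sigma$ or $k$\\\hline
\end{tabular}
\end{table}

One might hope to strengthen \eqref{eq:main} in three ways, and we show that each is impossible. First, $\sigma$ has to be rescaled: two sets can have the same local entropy and the same distances while their risks are arbitrarily far apart (Proposition~\ref{prop:rescale}). Second, for $\sS$ and $\sU$ no optimal estimator can ignore both $\sigma$ and $k$ (Proposition~\ref{prop:adapt}). Third, the entropy formula fails if only a finite variance is assumed (Proposition~\ref{prop:heavy}). For star-shaped sets it does extend to finite variance under a condition on the sample size, which we give in Theorem~\ref{thm:heavy}.

\subsection{Related Literature}

Upper bounds in terms of local entropy go back to \citet{LC73} and \citet{B83}; see also \citet{B06}. They need no shape assumption, but by themselves they do not identify the risk of every set. \citet{N23} obtained the exact rate for convex sets with clean Gaussian data. \citet{PN24} extended it to corrupted data, star-shaped sets and sub-Gaussian noise.

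The strongest earlier result for isotropic Gaussian noise is due to \citet{PeN26}, who cover all $\epsilon<1/2$ for star-shaped sets. They leave open the case of unknown $\sigma$, and the behavior near $\epsilon=1/2$ under sub-Gaussian or heavier tails. \citet{PPN26} treat finite-variance noise for star-shaped sets, small $\epsilon$ and $N\gtrsim\sup_\eta\log\Mloc(\eta,c)$. \citet{H26} studies anisotropic Gaussian noise and finds the rate for balls and subspaces. For the unconstrained problem near the breakdown point, see \citet{CSS24} and the references there.

Several of our tools are borrowed. The two attacks in Section~\ref{sec:lower} are those of \citet{PeN26} and \citet{H26}; the latter traces such couplings to \citet{ASZ21}. Intersecting slabs around robust univariate estimates is the method of \citet{LM21}. Our stopping rule is in the spirit of \citet{L91}, and \citet{JOR22} give a general way of adapting to $\epsilon$ along similar lines. Finite-sample properties of trimmed means are studied by \citet{OOR25}. That symmetric noise can lead to Gaussian rates was shown by \citet{NST23}. What we add is the characterization for general sets, a single estimator that covers every row of Table~\ref{tab}, the finite-variance extension, and the accompanying limits.

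\subsection{Notation and Definitions}

We write $\|\cdot\|$ for the Euclidean norm, $B(\nu,r)$ for the closed ball, and $t_+=t\vee0$. The order statistics of $z\in\RR^N$ are $z_{(1)}\le\dots\le z_{(N)}$. A centered vector $\xi$ is sub-Gaussian with parameter $\sigma$ if $\EE e^{tu^\top\xi}\le e^{t^2\sigma^2/2}$ for all real $t$ and unit vectors $u$. It is sign-symmetric if $\xi$ and $-\xi$ have the same law. Constants in $\lesssim$ and $\asymp$ depend only on $c$, unless stated otherwise.

\begin{definition}[Local entropy]
An $r$-packing is a set whose distinct points are more than $r$ apart. Let $\Mloc(\eta,c)$ be the largest cardinality of an $(\eta/c)$-packing of $B(\nu,\eta)\cap K$, over all $\nu\in K$. Its logarithm is the local entropy of $K$.
\end{definition}

This number is nondecreasing in $c$ and at most $(1+2c)^n$. Hence $\eta^*$, $\Gamma$ and $\Psi$ are finite, and they are nondecreasing in $s$. For a general set, $\Mloc$ need not be monotone in $\eta$. We call $K$ star-shaped if it has a point that is joined to every other point of $K$ by a segment in $K$.

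\subsection{Organization}

Section~\ref{sec:lower} gives the lower bound. Section~\ref{sec:gauss} constructs the estimator and analyzes it for Gaussian noise, and Section~\ref{sec:subg} treats the two sub-Gaussian classes. Section~\ref{sec:sets} discusses particular sets, Section~\ref{sec:heavy} considers finite variance, and Section~\ref{sec:disc} concludes. Longer proofs are in the appendix.

\section{Lower Bounds}\label{sec:lower}

We use two known attacks, whose short proofs we include. The first reduces the effective sample size to $m$ \citep[Lemma 2.1]{PeN26}.

\begin{lemma}\label{lem:reduce}
Let $\theta$ have a finitely supported distribution on $K$. Given $\theta$, let $Z$ consist of $m$ independent $\mathcal N(\theta,\sigma^2I_n)$ vectors. Then $\fM_\sG\ge\frac12\EE\|\theta-\EE[\theta\mid Z]\|^2$.
\end{lemma}

The second confuses two laws that are close in total variation \citep[cf.][Theorem 5.1]{H26}.

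\begin{lemma}\label{lem:couple}
Let $\nu,\nu'\in K$, and let the laws of $\xi$ and $\xi'$ belong to $\Xi$. If the total variation distance between the laws of $\nu+\xi$ and $\nu'+\xi'$ is at most $2\epsilon$, then $\fM_\Xi\ge\|\nu-\nu'\|^2/8$.
\end{lemma}

Together with Fano's inequality, these give the left half of \eqref{eq:main}.

\begin{theorem}\label{thm:lower}
Let $\Xi\in\{\sG,\sS,\sU\}$. Any two points of $K$ at distance $D\le\sigma\rho$ give $\fM_\Xi\ge D^2/8$. Moreover, $\fM_\Xi\ge\Psi(\sigma/2)/(32c^2)$.
\end{theorem}

\section{Upper Bound with Gaussian Noise}\label{sec:gauss}

The construction below is used for every noise class. Only the amount of trimming changes.

\subsection{Packings and Trimmed Means}

For $j\in\ZZ$ let $r_j=2^j$, and let $S_j$ be an $r_j$-packing of $K$ that is maximal under inclusion. Every point of $K$ is within $r_j$ of some point of $S_j$. Bounded subsets of $S_j$ are finite, so we can fix an enumeration of $S_j$. The packings at different levels need not be related. Define the finite set of directions
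\[
V_j(\nu,R)=\Big\{\frac{b-b'}{\|b-b'\|}:\ b,b'\in S_j\cap B(\nu,Rr_j),\ b\ne b'\Big\}.
\]

For an integer $0\le\ell\le\lmed:=\lceil N/2\rceil-1$, the trimmed mean of $y\in\RR^N$ is
\[
\TM_\ell(y)=\frac1{N-2\ell}\sum_{i=\ell+1}^{N-\ell}y_{(i)}.
\]
It is odd and translation equivariant, and $\TM_{\lmed}$ is the median. A \emph{schedule} is a deterministic sequence $(\ell_j)_{j\in\ZZ}$ of trimming levels. Given a schedule, put
\[
T_j(u)=\TM_{\ell_j}(u^\top X_1,\dots,u^\top X_N).
\]

\subsection{Robust Algorithm}

A point $\nu$ \emph{passes level $j$} if
\[
|T_j(u)-u^\top\nu|\le2r_j\qquad\text{for all }u\in V_j(\nu,17).
\]
Let $\cA_j$ be the set of points of $S_j$ that pass every level $i\ge j$. Each candidate is checked only in directions determined by its own neighborhood. This is enough to make the surviving candidates agree.

\begin{lemma}\label{lem:agree}
If $a\in\cA_j$, $a'\in\cA_{j'}$ and $j'\le j$, then $\|a-a'\|\le8r_j$.
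\end{lemma}

\begin{proof}
Otherwise $8r_i<\|a-a'\|\le16r_i$ for some $i\ge j$. Choose $b,b'\in S_i$ within $r_i$ of $a,a'$ respectively. They are distinct, and each is within $17r_i$ of both $a$ and $a'$. Thus $u=(b-b')/\|b-b'\|$ belongs to $V_i(a,17)\cap V_i(a',17)$. Since $a$ and $a'$ pass level $i$, we have $u^\top(a-a')\le4r_i$. However,
\[
u^\top(a-a')\ge\|b-b'\|-2r_i\ge\|a-a'\|-4r_i>4r_i.\qedhere
\]
\end{proof}

We can now define the estimator $\hat\mu$. Let $J=\{j:\cA_j\neq\varnothing\}$, and for $j\in J$ let $a_j$ be the first point of $\cA_j$.
\begin{itemize}
\item If $J$ has a least element $j$, set $\hat\mu=a_j$.
\item If $J$ is unbounded below, let $\hat\mu$ be the limit of $a_j$ as $j\to-\infty$ in $J$. It exists by Lemma~\ref{lem:agree}.
\item If $J$ is empty, let $\hat\mu$ be a fixed point of $K$.
\end{itemize}
Only countably many comparisons are involved, so $\hat\mu$ is measurable. It lies in the closure of $K$, and Lemma~\ref{lem:agree} gives
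\begin{equation}\label{eq:close}
\|\hat\mu-a\|\le8r_j\qquad\text{for all }j\in\ZZ\text{ and }a\in\cA_j.
\end{equation}
Unbounded sets need no preliminary localization.

\subsection{Bounding the Error}

Let the true mean $\mu$ be any point of $\RR^n$, and fix $\theta\in K$. The main case is $\theta=\mu$. Call level $j$ \emph{bad} if $|T_j(u)-u^\top\mu|>r_j/2$ for some $u\in V_j(\theta,18)$. Put $W=\sup\{r_j:j\text{ is bad}\}$, with $\sup\varnothing=0$.

\begin{lemma}\label{lem:det}
For all data, $\|\hat\mu-\theta\|\le18\,(W\vee2\|\mu-\theta\|)$.
\end{lemma}

\begin{proof}
Let $w=W\vee2\|\mu-\theta\|$, which we may assume finite. Take $j$ with $r_j>w$, and $a\in S_j$ within $r_j$ of $\theta$. For $i\ge j$, level $i$ is not bad and $V_i(a,17)\subseteq V_i(\theta,18)$. Hence for $u\in V_i(a,17)$,
\[
|T_i(u)-u^\top a|\le r_i/2+\|\mu-\theta\|+r_j\le2r_i.
\]
So $a\in\cA_j$, and \eqref{eq:close} gives $\|\hat\mu-\theta\|\le9r_j$. Take the least such $j$, or let $j\to-\infty$ if $w=0$.
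\end{proof}

The next lemma takes the place of the star-shaped assumption. A level can be bad only if $K$ contains a pair of points at a distance comparable to $r_j$. We charge the cost of the level either to $\eta^*$ or to that pair.

\begin{lemma}\label{lem:sum}
Let $A\ge1$ and $\cJ\subseteq\ZZ$, and define $\Psi$ with any $\rho\ge0$. Suppose that for all unit vectors $u$ and all $j\in\cJ$ with $r_j\ge A\sigma\rho$,
\[
\PP\big(|T_j(u)-u^\top\mu|>r_j/2\big)\le4\exp\big(-mr_j^2/(A\sigma)^2\big).
\]
Then $\sum_{j\in\cJ}r_j^2\,\PP(j\text{ is bad})\le5\Psi(72A\sigma)$.
\end{lemma}

What remains is a univariate problem. For a fixed unit vector $u$, write
\[
z_i=u^\top\xi_i/\sigma,\qquad y_i=u^\top(X_i-\mu)/\sigma,\qquad x_j=r_j/(2\sigma).
\]
Then $T_j(u)-u^\top\mu=\sigma\TM_{\ell_j}(y)$. The only property of $y$ that we use is that it differs from $z$ in at most $k$ coordinates.

\begin{definition}
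A schedule is \emph{reliable} for $\Xi$ if, for every noise law in $\Xi$, every adversary and every $u$,
\[
\PP\big(|\TM_{\ell_j}(y)|>x_j\big)\le4e^{-mx_j^2/512}\qquad\text{whenever }x_j\ge64\rho_\Xi.
\]
\end{definition}

\begin{theorem}\label{thm:upper}
With a reliable schedule, $\EE\|\hat\mu-\mu\|^2\le2000\,\Psi(10^4\sigma)$ for all $\mu\in K$. For arbitrary $\mu\in\RR^n$, the risk is $\lesssim\Psi(10^4\sigma)+\inf_{\theta\in K}\|\mu-\theta\|^2$.
\end{theorem}

\begin{proof}
Reliability implies the hypothesis of Lemma~\ref{lem:sum} with $A=128$ and $\cJ=\ZZ$. Hence
\[
\EE W^2\le\sum_jr_j^2\,\PP(j\text{ is bad})\le5\Psi(9216\sigma)
\]
for every $\theta\in K$. Lemma~\ref{lem:det} with $\theta=\mu$ gives the first claim. For the second, use $\|\hat\mu-\mu\|\le18W+37\|\mu-\theta\|$.
\end{proof}

At large scales, any trimming level of at least $k$ works for all three classes.

\begin{lemma}\label{lem:large}
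If the noise law is in $\sU$, $k\le\ell\le\lmed$ and $x\ge4\vee64\rho_\sG$, then $\PP(|\TM_\ell(y)|>x)\le2e^{-mx^2/8}$.
\end{lemma}

At small scales, the following standard bound handles Gaussian noise. A version of both bounds for the Gaussian median appears in \citet[proof of Lemma 8.2]{H26}.

\begin{lemma}\label{lem:median}
If the noise is Gaussian and $64\epsilon\le x<4$, then $\PP(|\TM_{\lmed}(y)|>x)\le2e^{-Nx^2/162}$.
\end{lemma}

\begin{theorem}[Gaussian Minimax Rate]\label{thm:G}
The bounds \eqref{eq:main} hold for $\Xi=\sG$. The upper bound is attained with $\ell_j=\lmed$ for all $j$, so by one estimator that depends on neither $\sigma$ nor $k$.
\end{theorem}

\begin{proof}
Since $\rho_\sG\ge\epsilon$ and $N\ge m$, Lemmas~\ref{lem:large} and \ref{lem:median} show that this schedule is reliable. Apply Theorems~\ref{thm:lower} and \ref{thm:upper}.
\end{proof}

\section{Sub-Gaussian Case}\label{sec:subg}

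By Lemma~\ref{lem:large}, only the levels with $64\rho\le x_j<4$ need further work. If such a level exists then $\epsilon<1/16$. Thus large corruption rates cause no additional difficulty.

\subsection{Sign-Symmetric or Known Noise}

The median of a symmetric law without a density can be unstable. We use the interquartile mean instead.

\begin{lemma}\label{lem:sym}
If the noise law is in $\sS$, $\ell=\lfloor N/4\rfloor$ and $64\epsilon\le x<4$, then $\PP(|\TM_\ell(y)|>x)\le3e^{-Nx^2/512}$.
\end{lemma}

\begin{theorem}[Symmetric Minimax Rate]\label{thm:S}
The bounds \eqref{eq:main} hold for $\Xi=\sS$. The upper bound is attained by each of the following schedules.
\begin{enumerate}
\item[(i)] Using $k$ but not $\sigma$: take $\ell_j=k\vee\lfloor N/4\rfloor$.
\item[(ii)] Using $\sigma$ but not $k$: take $\ell_j=\lfloor N/4\rfloor$ if $x_j<4$, and $\ell_j=\lmed$ otherwise.
\end{enumerate}
\end{theorem}

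\begin{proof}
Let $x_j\ge64\rho_\sS$. If $x_j\ge4$, both schedules have $\ell_j\ge k$, and Lemma~\ref{lem:large} applies. If $x_j<4$, then $k<N/16$, both have $\ell_j=\lfloor N/4\rfloor$, and Lemma~\ref{lem:sym} applies. So both are reliable, and Theorems~\ref{thm:lower} and \ref{thm:upper} finish the proof.
\end{proof}

\begin{remark}
If $k\le N/4$, schedule (i) needs neither parameter. If the noise law belongs to $\sU$ and is known, we can subtract an independent copy of the noise from each observation, as in \citet{PN24}. This gives symmetric noise with parameter $\sqrt2\sigma$ and does not change $k$. The upper bound for $\sS$, with $\sqrt2\sigma$ in place of $\sigma$, therefore holds for every known law and all $\epsilon<1/2$.
\end{remark}

\subsection{Unknown Sub-Gaussian Noise}

Without symmetry, trimming introduces bias, so we trim as little as the scale allows. Put $\beta(\lambda)=\lambda\sqrt{\log(1/\lambda)}$ and $\beta(0)=0$.

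\begin{lemma}\label{lem:gen}
If the noise law is in $\sU$, $k\le\ell\le N/4$ and $x\ge23\beta(\ell/N)$, then $\PP(|\TM_\ell(y)|>x)\le4e^{-Nx^2/32}$.
\end{lemma}

\begin{theorem}[Sub-Gaussian Minimax Rate]\label{thm:U}
The bounds \eqref{eq:main} hold for $\Xi=\sU$. The upper bound is attained by each of the following schedules.
\begin{enumerate}
\item[(i)] Using $k$ but not $\sigma$: take $\ell_j=k$.
\item[(ii)] Using $\sigma$ but not $k$: if $x_j<4$, take the largest integer $\ell_j\le N/4$ with $23\beta(\ell_j/N)\le x_j$. Otherwise take $\ell_j=\lmed$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x_j\ge64\rho_\sU$. If $x_j\ge4$, use Lemma~\ref{lem:large} and $\rho_\sU\ge\rho_\sG$. If $x_j<4$, then $k<N/16$ and $23\beta(\epsilon)\le x_j$. Both schedules then satisfy $k\le\ell_j\le N/4$ and $23\beta(\ell_j/N)\le x_j$, so Lemma~\ref{lem:gen} applies. Conclude with Theorems~\ref{thm:lower} and \ref{thm:upper}.
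\end{proof}

An elementary argument shows that one of the two parameters is needed, even on the real line.

\begin{proposition}\label{prop:adapt}
Let $K=\RR$ and $k_0<N/2$. Suppose that one estimator has worst-case risk at most $L\,\fM_\Xi$ simultaneously for all $\sigma>0$ and all $k\le k_0$. If $\Xi=\sU$, then $L\ge2k_0^2/N$. If $\Xi=\sS$ and $k_0=\lceil N/2\rceil-1$, then $L\ge N/4$.
\end{proposition}

\section{Particular Constraint Sets}\label{sec:sets}

\subsection{Star-Shaped Sets}

\begin{corollary}\label{cor:star}
Let $K$ be star-shaped with diameter $d\le\infty$. For $\Xi\in\{\sG,\sS,\sU\}$ and all $k<N/2$,
\[
\fM_\Xi\asymp\big(\eta^*(\sigma)^2\vee\sigma^2\rho_\Xi^2\big)\wedge d^2.
\]
\end{corollary}

For $\sG$ this is the rate of \citet{PeN26}, now attained without knowing $\sigma$ or $k$. For $\sS$ and $\sU$ it extends the rates of \citet{PN24} to all $\epsilon<1/2$.

\subsection{The Rescaling Is Necessary}

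For general sets, the two sides of \eqref{eq:main} need not have the same order. No other formula built from the same ingredients can give the risk up to a constant factor.

\begin{proposition}\label{prop:rescale}
Fix $c\ge18$, and let $N=1$, $k=0$, $\sigma=1$. For $D\ge1$ there are finite sets $K_D$ and $K'_D$ with the same function $\eta\mapsto\Mloc(\eta,c)$ and the same set of pairwise distances, such that $\fM_\sG(K_D)\to\infty$ and $\fM_\sG(K'_D)\to0$ as $D\to\infty$.
\end{proposition}

\subsection{Example: The Binary Cube}

\begin{corollary}\label{cor:cube}
Let $K=\{0,\Delta\}^n$, and put
\[
\Lambda(s)=n\Delta^2e^{-m\Delta^2/s^2}+(s^2\rho^2\wedge n\Delta^2)\,\mathbf 1(\Delta\le s\rho).
\]
For each of the three classes, $\Lambda(\sigma)\lesssim\fM_\Xi\lesssim\Lambda(2\cdot10^4\sigma)$.
\end{corollary}

Once $\Delta$ exceeds a constant multiple of $\sigma\rho$, the outliers affect the rate only through $m$. The term $\sigma^2\rho^2\wedge d^2$, which is always present for star-shaped sets, is then absent.

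\section{Extension to Finite Variance}\label{sec:heavy}

Let $\sH$ be the class of centered laws with covariance at most $\sigma^2I_n$, and put $\rho_\sH^2=\epsilon/(1-2\epsilon)$.

\begin{theorem}\label{thm:heavy}
Let $K$ be star-shaped with diameter $d\le\infty$. Suppose that $m\ge3$ and that, for some $L\ge1$,
\begin{equation}\label{eq:cond}
\log\Mloc\big(\sigma\sqrt{N/m},\,c\big)\le Lm.
\end{equation}
Then, with constants depending only on $c$ and $L$,
\[
\fM_\sH\asymp\Big(\eta^*(\sigma)^2\vee\frac{\sigma^2\epsilon}{1-2\epsilon}\Big)\wedge d^2.
\]
The upper bound is attained by a schedule that uses $\sigma$ and $L$ but not $k$.
\end{theorem}

Compared with \citet{PPN26}, this allows $\epsilon$ to approach $1/2$ and restricts the entropy at one scale only. A restriction on all scales forces $N\gtrsim n$ whenever $K$ has an interior point, which \eqref{eq:cond} does not. Some such condition is needed.

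\begin{proposition}\label{prop:heavy}
Let $K$ be the set of vectors in $\RR^n$, $n\ge2$, with at most one nonzero coordinate, and let $k=0$. Then $\Mloc(\eta,c)\le(2c+1)n$ for all $\eta$, whereas $\fM_\sH\ge\sigma^2(n^{1/N}-1)/4$.
\end{proposition}

With $n=\lceil e^{LN}\rceil$, the risk exceeds $\eta^*(\sigma)^2$ by a factor of order at least $e^L/L$. Hence $L$ cannot be allowed to grow in Theorem~\ref{thm:heavy}. Related effects of heavy tails appear in \citet{CCNT21} for a single sparse observation and in \citet{ACHLZ26} for $\ell_p$ losses.

\section{Discussion and Future Work}\label{sec:disc}

For sub-Gaussian noise, the local entropy and the pairwise distances determine the robust minimax risk of every set at every corruption level, up to constant factors and a rescaling of $\sigma$ that cannot be avoided. We have not characterized the finite-variance risk when \eqref{eq:cond} fails, and Proposition~\ref{prop:heavy} shows that the Gaussian formula is not the answer there. Anisotropic noise under general constraints also remains open. Finally, our estimator inspects infinitely many packings, and it would be interesting to know for which sets its guarantees can be reached efficiently.

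\appendix

\section{Proofs for Section~\ref{sec:lower}}

We use two standard facts. First, $\PP(\Bin(N,p)\le Np)\ge1/2$ when $Np$ is an integer \citep{KB80}. Second, let $\theta$ be uniform on $M\ge2$ points of a ball of radius $\eta$, and observe $m$ independent $\mathcal N(\theta,\sigma^2I_n)$ vectors. By Fano's inequality \citep[Chapter 15]{W19}, every rule for identifying $\theta$ errs with probability at least
\begin{equation}\label{eq:fano}
1-\frac{m\eta^2/(2\sigma^2)+\log2}{\log M}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Given $Z$, draw $\theta_0$ and $\theta_1$ independently from the posterior. Then draw independent blocks $Y_0$ and $Y_1$, each of $k$ Gaussian observations, with means $\theta_0$ and $\theta_1$. Put $X=(Z,Y_0,Y_1)$.

Given $\theta_0$, the pair $(Z,Y_0)$ is a clean sample of size $m+k$. An adversary who sees $Z$ can generate $\theta_1$ and $Y_1$ and overwrite the last block. So $X$ is a permitted corruption of a sample with mean $\theta_0$. By symmetry, it is also one of a sample with mean $\theta_1$. Twice the worst-case risk of any $\hat\mu$ is therefore at least
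\[
\EE\|\hat\mu(X)-\theta_0\|^2+\EE\|\hat\mu(X)-\theta_1\|^2\ge\tfrac12\EE\|\theta_0-\theta_1\|^2=\EE\|\theta-\EE[\theta\mid Z]\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:couple}]
Couple the two clean samples maximally, independently for each observation. The number of disagreements is stochastically at most $\Bin(N,2k/N)$, so it is at most $2k$ with probability at least $1/2$. On this event, form a hybrid sample that follows the first sample at the first $k$ disagreements and the second sample elsewhere. It differs from each in at most $k$ observations.

Under either mean, the adversary draws the other sample from its conditional law and outputs the hybrid on this event. The two risks then sum to at least $\frac12\cdot\frac12\|\nu-\nu'\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Note that $\fM_\Xi\ge\fM_\sG$.

\textsc{Step 1: any pair.} Let $\theta$ be uniform on two points of $K$ at distance $D$, and let $p,p'$ be the two densities of $Z$ in Lemma~\ref{lem:reduce}. Then
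\begin{equation}\label{eq:two}
\EE\|\theta-\EE[\theta\mid Z]\|^2\ge\frac{D^2}4\int p\wedge p'\ge\frac{D^2}8\Big(\int\sqrt{pp'}\Big)^2=\frac{D^2}8e^{-mD^2/(4\sigma^2)}.
\end{equation}
Hence $\fM_\Xi\ge\frac{D^2}{16}e^{-mD^2/(4\sigma^2)}$.

\textsc{Step 2: a close pair.} Let $\nu,\nu'\in K$ be at distance $0<D\le\sigma\rho$, so that $\epsilon>0$. Put $a=-\log(1-4\epsilon^2)\ge4\epsilon^2$. Then
\[
\rho_\sG^2=\epsilon^2\big(1+a+\log(1+2\epsilon)\big)\le\epsilon^2(2+a)\le a.
\]
By the Hellinger bound, the squared total variation distance between the two Gaussian laws is at most $1-e^{-D^2/(4\sigma^2)}$. If $D\le2\sigma\rho_\sG$, this is at most $1-e^{-a}=4\epsilon^2$, and Lemma~\ref{lem:couple} gives $\fM_\Xi\ge D^2/8$.

Otherwise $\Xi=\sU$. Since $\rho_\sU^2=\rho_\sG^2+\epsilon^2\log(1/\epsilon)$, we have $D^2\le2\sigma^2\epsilon^2\log(1/\epsilon)$. Let $\zeta$ be Bernoulli$(\epsilon)$, and take $\xi=0$ and $\xi'=(\nu'-\nu)(\zeta-\epsilon)/\epsilon$. The inequality of \citet{KS98}, proved in full by \citet{BK13}, is the first step in
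\[
\log\EE e^{t(\zeta-\epsilon)}\le\frac{(1-2\epsilon)t^2}{4\log((1-\epsilon)/\epsilon)}\le\frac{t^2}{4\log(1/\epsilon)}.
\]
The second step follows from $-\log(1-\epsilon)\le2\epsilon\log2\le2\epsilon\log(1/\epsilon)$. Thus $\xi'$ is sub-Gaussian with parameter $\sigma$. As $\nu'+\xi'=\nu$ with probability $1-\epsilon$, Lemma~\ref{lem:couple} again gives $\fM_\Xi\ge D^2/8$.

If instead $D>\sigma\rho$, then $2D/\sigma-\rho\ge D/\sigma$, and Step 1 bounds the contribution of this pair to $\Gamma(\sigma/2)$ by $16\fM_\Xi$. Altogether, $\fM_\Xi\ge\Gamma(\sigma/2)/16$.

\textsc{Step 3: entropy.} Let $\eta>0$ satisfy $4m\eta^2/\sigma^2\le\log M$, where $M=\Mloc(\eta,c)$. Then $M\ge2$. Take a local packing with $M$ points. If $M\ge4$, then \eqref{eq:fano} is at least $1/4$. The Bayes risk under the uniform prior is then at least $\frac14(\eta/(2c))^2$, and Lemma~\ref{lem:reduce} gives $\fM_\Xi\ge\eta^2/(32c^2)$. If $M\le3$, two points of the packing are at a distance $D\in(\eta/c,2\eta]$, and $mD^2/(4\sigma^2)\le\frac14\log3\le\log2$. Step 1 gives the same bound. Taking the supremum over $\eta$ yields $\fM_\Xi\ge\eta^*(\sigma/2)^2/(32c^2)$.
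\end{proof}

\section{Proofs for Section~\ref{sec:gauss}}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Put $s=72A\sigma$ and $M_j=|S_j\cap B(\theta,18r_j)|$. Since $c\ge18$, we have $M_j\le\Mloc(18r_j,c)$. A level with $M_j\le1$ cannot be bad, so we consider only $j\in\cJ$ with $M_j\ge2$. For each of these, $K$ contains two points at a distance $D_j\in(r_j,36r_j]$. Let
\[
r_*=\max\{\eta^*(s)/18,\ A\sigma\rho,\ A\sigma/\sqrt m\}.
\]

\textsc{Case 1:} $r_j\le r_*$. We claim that $r_j^2\le e^{1/4}\Psi(s)$. This is clear if $r_j\le\eta^*(s)/18$. If $r_j\le A\sigma\rho$, then $D_j\le s\rho$, so $D_j^2\le\Gamma(s)$. If $r_j\le A\sigma/\sqrt m$, then $mD_j^2/s^2\le1/4$, so $e^{-1/4}D_j^2\le\Gamma(s)$. The $r_j^2$ are distinct powers of $4$, so these levels contribute at most $\frac43e^{1/4}\Psi(s)\le2\Psi(s)$.

\textsc{Case 2:} $r_j>r_*$. Put $t_j=mr_j^2/(A\sigma)^2>1$. Since $18r_j>\eta^*(s)$, definition \eqref{eq:eta} gives
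\[
\log M_j<m(18r_j)^2/s^2=t_j/16.
\]
Up to sign, $V_j(\theta,18)$ has at most $M_j^2/2$ directions, and they do not depend on the data. As $T_j$ is odd, a union bound gives $\PP(j\text{ is bad})\le2M_j^2e^{-t_j}\le2e^{-t_j/2}$. Also $mD_j^2/s^2\le t_j/4$, so by \eqref{eq:Gamma},
\[
r_j^2e^{-t_j/4}\le D_j^2e^{-mD_j^2/s^2}\le\Gamma(s).
\]
The $t_j$ exceed $1$ and grow by a factor of at least $4$ from one such level to the next. These levels therefore contribute at most $2\Gamma(s)\sum_{i\ge0}e^{-4^i/4}\le3\Psi(s)$.
\end{proof}

The univariate proofs start from one observation. If $y$ and $z$ differ in at most $k\le\ell$ coordinates, then $z_{(i-k)}\le y_{(i)}\le z_{(i+k)}$ for $k<i\le N-k$. Hence
\begin{equation}\label{eq:window}
\frac1{N-2\ell}\sum_{i=\ell+1}^{N-\ell}z_{(i-k)}\le\TM_\ell(y)\le\frac1{N-2\ell}\sum_{i=\ell+1}^{N-\ell}z_{(i+k)}.
\end{equation}
Put $h=\lceil m/2\rceil$. The right side averages the $p$th largest entries of $z$ over $\ell-k+1\le p\le N-\ell-k$, and $N-\ell-k\ge h$. It is therefore at most the average of the $h$ largest entries. For the median, $\lmed-k+1=h$, so it is at most the $h$th largest entry. Lower tails are treated by changing signs.

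\begin{proof}[Proof of Lemma~\ref{lem:large}]
We have $x^2\ge4\log(2eN/m)$. For $\epsilon\le1/4$ this follows from $x\ge4$ and $N/m\le2$. For $\epsilon>1/4$ it follows from $x^2\ge64^2\rho_\sG^2\ge256\log(eN/m)$. Hence $\binom Nh\le(eN/h)^h\le e^{hx^2/4}$. If $\TM_\ell(y)>x$, some $h$ of the $z_i$ have average greater than $x$. This has probability at most
\[
\binom Nhe^{-hx^2/2}\le e^{-hx^2/4}\le e^{-mx^2/8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:median}]
If the median of $y$ exceeds $x$, then at least $h\ge N(1/2-\epsilon)$ of the $z_i$ exceed $x$. The normal distribution function is concave on $[0,4]$, which gives $\PP(z_i>x)\le1/2-x/9$. Since $x/9-\epsilon\ge x/18$, Hoeffding's inequality bounds the probability by $e^{-Nx^2/162}$.
\end{proof}

\section{Proofs for Section~\ref{sec:subg}}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
The bound exceeds $1$ if $N<16$, so let $N\ge16$. Note that $k<N/16$. Put $q=\lceil N/8\rceil$, and let $R$ be the $q$th largest of the $|z_i|$. Then $|z_{(i)}|\le R$ for $q\le i\le N+1-q$.

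Suppose that $y'$ differs from $z$ in at most $k'\le N/16$ coordinates. By \eqref{eq:window},
\[
\TM_\ell(y')-\TM_\ell(z)\le\frac1{N-2\ell}\Big(\sum_{i=N-\ell+1}^{N-\ell+k'}z_{(i)}-\sum_{i=\ell+1}^{\ell+k'}z_{(i)}\Big).
\]
Since $\ell-k'+1\ge q$, all these order statistics lie in $[-R,R]$. Together with the corresponding lower bound, this gives
\begin{equation}\label{eq:lip}
|\TM_\ell(y')-\TM_\ell(z)|\le4k'R/N.
\end{equation}

Condition on $|z_1|,\dots,|z_N|$, and suppose that $R\le4$. The signs are independent and uniform. The odd function $\TM_\ell(z)$ has conditional mean zero, and by \eqref{eq:lip} with $k'=1$, flipping one sign changes it by at most $16/N$. The bounded differences inequality bounds the conditional probability of $|\TM_\ell(z)|>x/2$ by $2e^{-Nx^2/512}$. With $k'=k$, \eqref{eq:lip} gives $|\TM_\ell(y)-\TM_\ell(z)|\le16\epsilon\le x/2$. Finally,
\[
\PP(R>4)\le\binom Nq(2e^{-8})^q\le(16e^{-7})^q\le e^{-N/2}\le e^{-Nx^2/512}.\qedhere
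\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gen}]
Each side of \eqref{eq:window} averages all but $2\ell$ of the $z_i$. Since $N-2\ell\ge N/2$,
\begin{equation}\label{eq:complement}
|\TM_\ell(y)|\le\frac2N\Big(\Big|\sum_{i=1}^Nz_i\Big|+\max_{|I|=2\ell}\Big|\sum_{i\in I}z_i\Big|\Big).
\end{equation}
The first term in parentheses exceeds $Nx/4$ with probability at most $2e^{-Nx^2/32}$. The second vanishes if $\ell=0$. Otherwise put $\lambda=\ell/N$. The hypothesis on $x$ gives
\[
\log\binom N{2\ell}\le4\ell\log(1/\lambda)\le\frac{N^2x^2}{128\ell}.
\]
So the second term exceeds $Nx/4$ with probability at most
\[
2\binom N{2\ell}e^{-N^2x^2/(64\ell)}\le2e^{-N^2x^2/(128\ell)}\le2e^{-Nx^2/32}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adapt}]
For $K=\RR$, scaling shows that $\fM_\Xi$ is a finite multiple of $\sigma^2$. Zero noise belongs to both classes for every $\sigma$. Taking $\mu=0$, $k=k_0$ and $\sigma\to0$, we see that the estimator must return $0$ on every data set with at most $k_0$ nonzero entries.

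Now let the data be uncorrupted Bernoulli$(p)$ variables. The noise is sub-Gaussian with parameter $1/2$. For $\sigma=1/2$ and $k=0$, the sample mean shows that $\fM_\Xi\le1/(4N)$. Therefore
\[
\frac L{4N}\ge p^2\,\PP(\Bin(N,p)\le k_0).
\]
For $\sU$, take $p=k_0/N$, so that the probability is at least $1/2$. For $\sS$, take $p=1/2$, so that the noise is symmetric and the probability is at least $1/4$.
\end{proof}

\section{Proofs for Section~\ref{sec:sets}}

\begin{proof}[Proof of Corollary~\ref{cor:star}]
Assume $d>0$. For a star-shaped set, $\Mloc(\eta,c)$ is nonincreasing in $\eta>0$, and $K$ contains a segment of every finite length up to $d/3$ \citep[Lemmas 1.3 and 1.4]{PN24}. Monotonicity gives
\begin{equation}\label{eq:scale}
\eta^*(s)\le\eta^*(ts)\le t\,\eta^*(s)\qquad(t\ge1),
\end{equation}
because if $\eta$ satisfies the inequality in \eqref{eq:eta} for $ts$, then $\eta/t$ satisfies it for $s$. Next,
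\begin{equation}\label{eq:etabounds}
(d/3)\wedge s\sqrt{(\log2)/m}\le\eta^*(s)\le cd.
\end{equation}
The lower bound uses two points of a segment, and the upper bound uses $\Mloc(\eta,c)=1$ for $\eta\ge cd$.

Since $D\le s\rho+s(D/s-\rho)_+$ and $t^2e^{-mt^2}\le1/m$, we have $\Gamma(s)\le d^2\wedge2s^2(\rho^2+1/m)$. A pair at distance $(d/3)\wedge s(\rho+m^{-1/2})$ gives a lower bound of the same order. With \eqref{eq:etabounds}, this shows that for any $\rho\ge0$,
\begin{equation}\label{eq:starPsi}
\Psi(s)\asymp\big(\eta^*(s)^2\vee s^2\rho^2\big)\wedge d^2.
\end{equation}
Combine \eqref{eq:main}, \eqref{eq:scale} and \eqref{eq:starPsi}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rescale}]
Let $M=\lceil e^{D^2/3}\rceil$, and let $e_1,\dots,e_M,f_1,\dots,f_M,g$ be orthonormal. Put
\[
K_0=\{0,De_1,\dots,De_M\},\qquad b_i=cDg+Df_i/\sqrt2,
\]
and take $K_D=K_0\cup\{b_1,\dots,b_M\}$ and $K_D'=K_0\cup\{b_1\}$. Distinct $b_i$ are at distance $D$, which also occurs in $K_0$. The distance from $b_i$ to a given point of $K_0$ exceeds $cD$ and does not depend on $i$. So the two sets have the same distances.

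For $\eta<D$, both local packing numbers equal $1$. For $D\le\eta<cD$, both equal $M+1$: the set $K_0\subseteq B(0,\eta)$ is a packing, and no ball centered in $K_D$ meets both $K_0$ and the $b_i$. For $\eta\ge cD$, a packing contains at most one $b_i$. Replacing that point by $b_1$, and likewise the center if it is one of the $b_i$, gives a local packing of $K_D'$ of the same size. Thus the local entropies agree.

The $b_i$ lie in a ball of radius $D/\sqrt2$. By \eqref{eq:fano}, identifying one of them fails with probability at least $1/4-o(1)$. Hence $\fM_\sG(K_D)\ge(1/16-o(1))D^2$.

On $K'_D$, return $b_1$ if $g^\top X_1>cD/2$. Otherwise return $De_i$ if $i$ is the only index with $e_i^\top X_1>0.9D$, and return $0$ if there is no such unique index. The error probability is at most
\[
e^{-c^2D^2/8}+Me^{-0.405D^2}+e^{-D^2/200},
\]
and the loss is at most $(c^2+2)D^2$. So the risk tends to $0$.
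\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
Apply Lemma~\ref{lem:reduce} with the uniform prior, and use \eqref{eq:two} in each coordinate. This gives $\fM_\Xi\ge\frac1{16}n\Delta^2e^{-m\Delta^2/(4\sigma^2)}$. If $\Delta\le\sigma\rho$, two vertices are at a distance $D\le\sigma\rho$ with $D^2\ge\frac12(\sigma^2\rho^2\wedge n\Delta^2)$, and Theorem~\ref{thm:lower} applies. This proves the lower bound.

For the upper bound, it suffices to show that $\Psi(s)\lesssim\Lambda(2s)$. In \eqref{eq:Gamma}, a pair at distance $0<D\le2s\rho$ contributes at most the second term of $\Lambda(2s)$. A pair with $D>2s\rho$ contributes at most $D^2e^{-mD^2/(2s)^2}$, which is at most the first term.

Now let $\eta>0$ satisfy the inequality in \eqref{eq:eta}. Then $w=\eta^2/\Delta^2\ge1$. If $w\le n$, a ball of radius $\eta$ around a vertex contains at most $(en/w)^w$ vertices. So $m\Delta^2/s^2\le\log(en/w)$, that is, $\eta^2\le en\Delta^2e^{-m\Delta^2/s^2}$. If $w>n$, then $m\Delta^2/s^2\le\log2$ and $\eta^2\le c^2n\Delta^2$, so $\eta^2\le2c^2n\Delta^2e^{-m\Delta^2/s^2}$.
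\end{proof}

\section{Proofs for Section~\ref{sec:heavy}}

The following bound is of a standard type \citep[cf.][]{LM21,OOR25}.

\begin{lemma}\label{lem:var}
If the noise law is in $\sH$ and $1\vee2k\le\ell\le N/4$, then $\PP\big(|\TM_\ell(y)|>24\sqrt{\ell/N}\big)\le3e^{-\ell/2}$.
\end{lemma}

\begin{proof}
Let $z_i'$ be $z_i$ clipped to $[-\tau,\tau]$, where $\tau=4\sqrt{N/\ell}$. Each entry is altered with probability at most $\ell/(16N)$. By Chernoff's bound, $\ell/2$ or more are altered with probability at most $(e/8)^{\ell/2}\le e^{-\ell/2}$. Outside this event, $y$ and $z'$ differ in at most $\ell$ coordinates, so \eqref{eq:complement} gives
\[
|\TM_\ell(y)|\le\frac2N\Big(\Big|\sum_iz_i'\Big|+2\ell\tau\Big).
\]
We have $|\EE z_i'|\le1/\tau$ and $\operatorname{Var}z_i'\le1$. By Bernstein's inequality, with probability at least $1-2e^{-\ell/2}$,
\[
\Big|\sum_iz_i'\Big|\le N/\tau+\sqrt{N\ell}+\tfrac23\tau\ell\le4\sqrt{N\ell}.
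\]
Since $2\ell\tau=8\sqrt{N\ell}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
\textsc{Lower bound.} Since $\sG\subseteq\sH$, Corollary~\ref{cor:star} gives $\fM_\sH\gtrsim\eta^*(\sigma)^2\wedge d^2$. For $\epsilon>0$, take $\nu,\nu'\in K$ at distance $D=(d/3)\wedge\sigma\rho_\sH$, with midpoint $w$. Let an observation equal $w$ with probability $1-2\epsilon$, and $w+(\nu-w)/(2\epsilon)$ otherwise. Its mean is $\nu$, and its covariance has norm $D^2/(8\rho_\sH^2)\le\sigma^2$. The analogous law for $\nu'$ is within total variation distance $2\epsilon$. Lemma~\ref{lem:couple} gives $\fM_\sH\ge D^2/8$.

\textsc{Upper bound.} The risk of $\hat\mu$ is at most $d^2$. By \eqref{eq:etabounds} and Lemma~\ref{lem:det} with $\theta=\mu$, it suffices to prove
\begin{equation}\label{eq:goal}
\sum_jr_j^2\,\PP(j\text{ is bad})\lesssim\eta^*(\sigma)^2+\sigma^2\rho_\sH^2+\sigma^2/m.
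\end{equation}
Put $\gamma^2=8e^{1+4L}$ and $Q=16\gamma^2\ge24^2$. Use the schedule $\ell_j=\lfloor Nx_j^2/Q\rfloor$ if $x_j<2\gamma$, and $\ell_j=\lmed$ otherwise. Let $\bar x=2\gamma\vee\gamma\sqrt{N/m}$.

First consider a level with $x_j\ge\bar x$. If the median of $y$ exceeds $x_j$ in absolute value, then at least $h$ of the $|z_i|$ exceed $x_j$. By Chebyshev's inequality, this has probability at most $\binom Nhx_j^{-2h}\le(2eN/(mx_j^2))^h$. By \eqref{eq:cond} and monotonicity of the local entropy, there are at most $e^{2Lm}\le e^{4Lh}$ directions in $V_j(\mu,18)$. Hence
\[
\PP(j\text{ is bad})\le\Big(\frac{\gamma^2N}{4mx_j^2}\Big)^h\le\Big(\frac{\bar x^2}{4x_j^2}\Big)^h.
\]
Since $m\ge3$ gives $h\ge2$, these levels contribute $\lesssim\sigma^2\bar x^24^{-h}$ to \eqref{eq:goal}.

If $\epsilon>1/4$, then $\bar x^2\lesssim N/m\le4\rho_\sH^2$. The remaining levels contribute $\lesssim\sigma^2\bar x^2$, and \eqref{eq:goal} follows.

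If $\epsilon\le1/4$, then $\bar x=2\gamma$, so the levels above contribute $\lesssim\sigma^2/m$. Let $\cJ=\{j:x_j<2\gamma\}$ and $A=4\sqrt Q$. Take $j\in\cJ$ with $r_j\ge A\sigma\rho_\sH$. Then $x_j^2\ge4Q\epsilon$, so $2k\le\ell_j\le N/4$. If $\ell_j\ge1$, we have $24\sqrt{\ell_j/N}\le x_j$ and $\ell_j\ge Nx_j^2/(2Q)$. Lemma~\ref{lem:var} then gives
\[
\PP(|\TM_{\ell_j}(y)|>x_j)\le4e^{-Nx_j^2/(4Q)}\le4e^{-mr_j^2/(A\sigma)^2}.
\]
If $\ell_j=0$, the middle expression exceeds $1$, so the bound holds trivially. Lemma~\ref{lem:sum} with $\rho=\rho_\sH$ bounds the contribution of $\cJ$ by $5\Psi(72A\sigma)$. Now \eqref{eq:scale} and \eqref{eq:starPsi} give \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:heavy}]
A ball of radius $\eta$ meets each axis in a segment of length at most $2\eta$. Such a segment holds at most $2c+1$ points of an $(\eta/c)$-packing, which proves the first claim.

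Put $q=n^{-1/N}$ and $R^2=\sigma^2/(q(1-q))$, and let $I$ be uniform on $\{1,\dots,n\}$. Let the $t$th coordinate of $X_i$ be $R(\zeta_{it}-q)$, where $\zeta_{iI}=1$ and the other $\zeta_{it}$ are independent Bernoulli$(q)$ variables. Given $I$, the observations are i.i.d.\ with covariance at most $\sigma^2I_n$. Their mean is $ae_I\in K$, where $a^2=R^2(1-q)^2=\sigma^2(n^{1/N}-1)$.

The posterior of $I$ is uniform on $F=\{t:\zeta_{it}=1\text{ for all }i\}$, so the posterior risk is at least $a^2(1-1/|F|)$. Since $\PP(|F|\ge2)=1-(1-1/n)^{n-1}\ge1/2$, the Bayes risk is at least $a^2/4$.
\end{proof}

\end{document}
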